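\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Flows on singular Riemannian foliations]{Geometric flows on singular Riemannian foliations under a sharp parabolicity condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove short-time existence and uniqueness for fully nonlinear flows of basic sections, of any even order, on a compact manifold with a singular Riemannian foliation. Parabolicity is required only in the sense of Petrovskii, and only on differentials of basic functions and values of basic sections. For linear equations this condition is necessary and sufficient for solvability that persists under perturbation. The result extends theorems of Bedulli--He--Vezzoni and of Huang, and it weakens their hypotheses already for regular foliations. As an application we obtain a transverse Ricci flow for some indefinite metrics.
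\end{abstract}

\maketitle

\section{Introduction}
This paper deals with evolution equations whose unknown is parallel along the leaves of a foliation. The natural setting is that of Riemannian foliations, whose leaves are locally equidistant. If the dimension of the leaves is allowed to vary, one obtains the \emph{singular Riemannian foliations} of Molino \cite{Mo}. These include orbit decompositions of isometric actions, leaf closures of regular Riemannian foliations, and many foliations which do not come from a group action even locally.

The first examples of such equations were the transverse Ricci flow \cite{LMR} and the Sasaki--Ricci flow \cite{SWZ}; see also \cite{Hi} for the Ricci flow on groupoids. A general result was obtained by Bedulli, He and Vezzoni \cite[Theorem 1.1]{BHV}. They proved short-time existence and uniqueness for second order quasilinear, strongly transversally parabolic equations on a transversally orientable regular Riemannian foliation. Huang \cite[Theorem 2.4]{Hu} extended this to fully nonlinear equations of any even order, with the same assumptions on the foliation and on the symbol. Both proofs use El Kacimi's reduction \cite{EK} to an equivariant problem. That reduction starts from the transverse frame bundle, which a singular foliation does not have. In the singular case the basic Laplacian \cite{LR} and some variational elliptic problems \cite{ACCI,CFP} have been studied, but we know of no general parabolic theory.

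Our aim is to supply one, and to find the right condition on the symbol. Let $M$ be a compact connected manifold without boundary, with a possibly singular foliation $\F$. As in \cite{BHV}, an \emph{$\F$-bundle} is a vector bundle $E\to M$ with a connection $\nabla$ whose curvature satisfies $\iota_XR=0$ for all $X$ tangent to the leaves. We write
$$
V=C^\infty(E/\F)=\{u\in C^\infty(E):\nabla_Xu=0\text{ for all $X$ tangent to }\F\}
$$
for the space of \emph{basic sections}, and $C^\infty_B(M)$ for the basic functions. We also set
$$
E^B_x=\{u(x):u\in V\}\subseteq E_x .
$$
Let $D$ be a differential operator on $E$, possibly fully nonlinear, of even order $r\ge2$. We call $D$ \emph{basic} if it sends global basic sections to basic sections (Definition \ref{defD}). We study
\begin{equation}\label{flow}
\partial_tu_t=D(u_t),\qquad u_{|t=0}=u_0\in V,
\end{equation}
where a \emph{solution} is smooth up to $t=0$ and has $u_t\in V$ for all $t$. We say that $D$ is \emph{$B$-parabolic at $u_0$} if there is $c>0$ such that its linearization $L=D_{*|u_0}$ satisfies
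\begin{equation}\label{P}
\re\mu\le-c\,|df_x|^r\quad\text{for every eigenvalue $\mu$ of }\ \sigma(L)(x,df_x)\big|_{E^B_x},
\end{equation}
for all $x\in M$ and $f\in C_B^\infty(M)$. The principal symbol $\sigma(L)$ is obtained by replacing $\partial$ with $i\xi$.

\begin{theorem}\label{main}
Let $\F$ be a singular Riemannian foliation on $M$, let $E$ be an $\F$-bundle, and let $D$ be a basic operator which is $B$-parabolic at $u_0$. Then \eqref{flow} has a solution on a maximal interval $[0,T)$, $T>0$, along which $D$ is $B$-parabolic. Any other solution agrees with it as long as both are defined. If $D$ is linear, then $T=\infty$.
\end{theorem}

The leaves need not be closed. No orientability, no condition on the mean curvature and no invariant metric on $E$ are assumed. For regular foliations, \eqref{P} relaxes strong transversal ellipticity in three ways: it concerns eigenvalues rather than a quadratic form, it involves only covectors conormal to the leaf \emph{closures}, and it involves only the part of $E_x$ reached by basic sections. A related restriction of the symbol appears in the Fredholm theory of operators invariant under a compact group \cite{BCN}.

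The next theorem shows that \eqref{P} is the right condition.

\begin{theorem}\label{sharp}
Let $\F$ and $E$ be as above, and let $L$ be a linear basic operator of even order $r$. The following are equivalent.
\begin{enumerate}
\item[(i)] $L$ is $B$-parabolic.
\item[(ii)] For every linear basic operator $K$ of order at most $r$ and every sufficiently small $\varepsilon$, the equation $\partial_tu=(L+\varepsilon K)u$ has a short-time solution for each $u_0\in V$.
\end{enumerate}
Moreover, if one of the eigenvalues in \eqref{P} has positive real part, then the initial data for which $\partial_tu=Lu$ has a short-time solution form a meagre subset of $V$.
\end{theorem}

The proof of Theorem \ref{main} takes place on the normal spaces of the leaf closures. Near a leaf closure, basic sections form a space of functions on $\R^q$. From results of Lytchak--Radeschi \cite{LR} and Alexandrino--Radeschi \cite{AR} we deduce that this space is invariant under the Fourier transform. Thus $\hat u(\xi)$ is itself the value of a basic section at any point of the ray through $\xi$, and at such a point $\xi$ is the differential of a basic function. This is why \eqref{P} controls the constant coefficient model. We then freeze coefficients as in the theory of ellipticity with a parameter \cite{AV}.

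In Section \ref{secsharp} we prove Theorem \ref{sharp}. We also show by examples that Theorem \ref{main} fails if either the Riemannian hypothesis or the condition $\iota_XR=0$ is omitted. In Section \ref{secreg} we show that both can be omitted when $\F$ is regular and the operator acts on local basic sections and is parabolic on the whole conormal bundle. Section \ref{secricci} treats the transverse Ricci flow.

\section{Preliminaries on singular Riemannian foliations}\label{secprel}
A \emph{singular foliation} $\F$ is a partition of $M$ into connected immersed submanifolds, the leaves, whose tangent spaces are spanned by the set $\mathfrak X(\F)$ of smooth vector fields everywhere tangent to the leaves. Any two points of a leaf are joined by a chain of flow lines of such fields. The foliation is \emph{Riemannian} if, for some metric on $M$ which we now fix, a geodesic orthogonal to one leaf is orthogonal to every leaf it meets.

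Let $\F$ be Riemannian, let $N$ be the closure of a leaf, and let $\pi\colon\nu\to N$ be its normal bundle, of rank $q$. We use the following facts; see \cite[Chapter 6]{Mo} and \cite[Sections 2 and 4]{AR}.

\begin{enumerate}
\item[(F1)] $N$ is a compact submanifold. It is a union of leaves of the same dimension, each dense in $N$.
\item[(F2)] For small $\epsilon$ the exponential map identifies $\{v\in\nu:|v|<\epsilon\}$ with a saturated neighbourhood $U$ of $N$. The function $|v|$ is the distance from $N$ and is constant on leaves. The homotheties $h_t(v)=tv$, $0\le t\le1$, send leaves onto leaves. Hence $\F|_U$ extends to a homothety invariant singular foliation of $\nu$, still denoted by $\F$.
\item[(F3)] The components of the intersections of the leaves with a fibre $\nu_y$ form a singular Riemannian foliation $\F_y$ of the Euclidean space $\nu_y$. It is the cone over a singular Riemannian foliation of the unit sphere.
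\item[(F4)] For $X\in\mathfrak X(\F)$, the \emph{linearization} $X^\ell=\lim_{t\to0}h_t^*X$ is a fibrewise linear vector field on $\nu$. It is tangent to the leaves and projects to $X|_N$. As it preserves $|v|$, its flow maps fibres to fibres by linear isometries.
\end{enumerate}
We always take $\epsilon$ so small that (F2) also holds with $2\epsilon$. We need two deeper results.

\begin{theorem}[Alexandrino--Radeschi \cite{AR}]\label{thAR}
The leaf closures of a singular Riemannian foliation of a complete manifold form a singular Riemannian foliation.
\end{theorem}

\begin{theorem}[Lytchak--Radeschi \cite{LR}]\label{thLR}
Consider a singular Riemannian foliation with closed leaves on a round sphere. The averaging operator, that is, the orthogonal projection of $L^2$ onto the basic functions, sends smooth functions to smooth basic functions and commutes with the Laplacian.
\end{theorem}

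\begin{lemma}\label{fourier}
If a Schwartz function on $\nu_y$ is constant on the leaves of $\F_y$, then so is its Fourier transform.
\end{lemma}
\begin{proof}
For $q\le1$ the leaves are points. Let $q\ge2$. Using polar coordinates, it suffices to show that for each $\kappa\in\R$ the operator
$$
\phi\longmapsto\int_{S^{q-1}}e^{-i\kappa\langle\,\cdot\,,\omega\rangle}\phi(\omega)\,d\omega
$$
preserves the smooth basic functions on $S^{q-1}$. These functions do not change if leaves are replaced by their closures, so by Theorem \ref{thAR} we may assume that the leaves are closed. The operator is bounded on $L^2$ and commutes with ${\rm O}(q)$, so it is scalar on each eigenspace of the Laplacian. Averaging preserves these eigenspaces by Theorem \ref{thLR}. Hence the two operators commute, and the claim follows.
\end{proof}

\section{Basic differential operators and basic sections}

\begin{definition}\label{defD}
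A \emph{basic differential operator of order $r$} is an operator $D(u)=F(j^ru)$, with $F$ a smooth fibre preserving map from an open subset of the jet bundle $J^rE$ to $E$, such that $D(u)\in V$ for every $u\in V$ in its domain.
\end{definition}

In \cite{BHV,Hu} a basic operator is a map on $V$ given in foliated charts by expressions in the transverse variables. Patching these expressions with a partition of unity gives an operator as in Definition \ref{defD} with the same action on $V$.

Since $V$ is closed in $C^\infty(E)$, the linearization $L$ of a basic operator at a basic section is basic. For $u\in V$ and $f\in C_B^\infty(M)$ we have
$$
\sigma(L)(x,df_x)\,u(x)=\frac{i^r}{r!}\,L\big((f-f(x))^ru\big)(x).
$$
So $\sigma(L)(x,df_x)$ preserves $E_x^B$, and \eqref{P} depends only on the action of $L$ on $V$. Strong transversal parabolicity is the inequality $\langle\sigma(L)(x,\xi)e,e\rangle\le-c|\xi|^r|e|^2$ for all conormal $\xi$, and it implies \eqref{P}. Thus Theorem \ref{main} contains the results of \cite{BHV,Hu} quoted above.

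\begin{lemma}\label{open}
Among linear basic operators of order $r$, condition \eqref{P} is preserved by uniformly small changes of the principal symbol.
\end{lemma}
\begin{proof}
Consider the pairs $(df_x,E_x^B)$ with $f$ basic and $|df_x|=1$. They lie in the fibre product of the unit cosphere bundle and the bundle of all linear subspaces of $E$. Their closure $\mathcal K$ is compact. For $(\xi,Z)\in\mathcal K$, the symbol at $\xi$ of any linear basic operator preserves $Z$. Condition \eqref{P} says that the eigenvalues of these restrictions have negative real part on all of $\mathcal K$, and this is an open condition.
\end{proof}

From now until the proof of Theorem \ref{sharp} is complete, $\F$ is a singular Riemannian foliation and $E$ is a real $\F$-bundle of rank $k$. If some leaf is dense, then basic functions are constant and a basic section is determined by its value at one point. In that case \eqref{flow} is an ordinary differential equation in a finite dimensional space, and both theorems are immediate. So we assume that no leaf is dense.

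Fix $N$, $\nu$ and $U$ as in Section \ref{secprel}. Identify $E|_U$ with $\pi^*(E|_N)$ by parallel transport along rays. Let $\gamma$ be a path in a leaf. The pull-back of $\nabla$ under $(s,t)\mapsto h_t\gamma(s)$ is flat, because $\partial_s$ is mapped to vectors tangent to the leaves and $\iota_XR=0$. Hence parallel transport along $\gamma$ corresponds to parallel transport along $\pi\circ\gamma$. In other words, $\nabla$ and $\pi^*\nabla$ agree along the leaves.

Let $\cS$ be the space of sections of $\pi^*(E|_N)$ over $\nu$ which are basic for $\pi^*\nabla$ and decrease rapidly along the fibres, with all derivatives. The elements of $\cS$ supported in $U$ are exactly the elements of $V$ supported in $U$. We view a section $u$ as a family of maps $u_y\colon\nu_y\to E_y$. By (F2)--(F4), the tangent spaces of $\F$ are spanned by those of the $\F_y$ and by the fields $X^\ell$. So $u$ is basic if and only if the following two conditions hold.
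\begin{enumerate}
\item[(a)] Each $u_y$ is constant on the leaves of $\F_y$.
\item[(b)] $u_{y(t)}\circ A_t=B_t\circ u_{y(0)}$ along each flow line $y(t)\in N$ of each $X\in\mathfrak X(\F)$. Here $A_t$ is the isometry given by the flow of $X^\ell$, and $B_t$ is parallel transport in $E$.
\end{enumerate}

The next statement is our substitute for El Kacimi's reduction. For functions near a closed leaf, its first assertion also follows from the slice theorem of Mendes and Radeschi \cite{MR}.

\begin{prop}\label{normal}
There are a finite cover of $N$ by coordinate domains $O_i$, isometric trivializations $\nu|_{O_i}\cong O_i\times\R^q$, and frames of $E|_{O_i}$, in which every $u\in\cS$ takes the form
$$
u(y,v)=u^\flat(v)
$$
with $u^\flat$ independent of $y$ and of $i$. Moreover:
\begin{enumerate}
\item[(i)] For $u$ supported in $U$ and each integer $s\ge0$, the norms $\|u\|_{H^s(M)}$ and $\|u^\flat\|_{H^s(\R^q)}$ are equivalent.
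\item[(ii)] The space $\V=\{u^\flat:u\in\cS\otimes\C\}$ is closed in the Schwartz space of maps $\R^q\to\C^k$. It is invariant under positive dilations, and under multiplication by $|v|^2$ and by radial functions in $C_c^\infty$. The Fourier transform maps $\V$ onto itself.
\end{enumerate}
\end{prop}
\begin{proof}
We first construct a metric on the relevant part of $E|_N$. For finitely many $u^j\in\cS$ set
$$
\Gamma_y=\sum_j\int_{\nu_y}u^j_y(v)\otimes u^j_y(v)\,dv\ \in S^2E_y .
$$
This is a smooth semidefinite tensor. As a map $E_y^*\to E_y$, its image is the span of the values of the $u^j_y$. By (b), $\Gamma$ is parallel along the leaves of $N$. Its rank is lower semicontinuous and every leaf is dense in $N$, so the rank is constant. Choose the $u^j$ so that this rank, $l$, is maximal. Then the image of $\Gamma$ is a subbundle $W\subseteq E|_N$ containing the values of every $u\in\cS$. The tensor $\Gamma$ defines a metric on $W$ for which the maps $B_t$ are isometries.

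Let $\mathcal R\to N$ be the principal bundle of pairs $e=(a,b)$ of linear isometries $a\colon\R^q\to\nu_y$ and $b\colon\R^l\to W_y$. Its group is $G={\rm O}(q)\times{\rm O}(l)$. Put $u^e=b^{-1}\circ u_y\circ a$, and fix $e_0\in\mathcal R$ over a point $y_0$. For a finite set $\Sigma\subset\cS$ and an integer $d\geq 0$, the moments
$$
\Phi(e)=\Big(\int_{\R^q}v^{\otimes j}\otimes u^e(v)\,dv\Big)_{u\in\Sigma,\ 0\le j\le d}
$$
define a smooth equivariant map from $\mathcal R$ to a finite dimensional representation of $G$. By (b), $\Phi$ sends all frames over the leaf of $y_0$ into the orbit $G\cdot\Phi(e_0)$. The leaf is dense and the orbit is a compact submanifold, so $\Phi$ sends all of $\mathcal R$ into this orbit. Therefore $P=\Phi^{-1}(\Phi(e_0))$ is a smooth reduction of $\mathcal R$ to the stabilizer $G_0$ of $\Phi(e_0)$.

Choose $(\Sigma,d)$ so that $G_0$ has the least possible dimension and, subject to this, the least number of components. Enlarging $\Sigma$ or $d$ can only shrink $G_0$ and $P$. By minimality it does not change $G_0$, so it does not change $P$. Hence, for every $u\in\cS$, all moments of $u^e$ are independent of $e\in P$. A compactly supported function is determined by its moments, and $\cS$ is invariant under radial cut-offs. It follows that $u^e$ itself is independent of $e\in P$, for every $u\in\cS$.

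Now take finitely many local sections $(a,b)$ of $P$, defined near the closures of the $O_i$, and complete each $b$ to a frame of $E$. This proves the first assertion and (i).

If a sequence $u_m^\flat$ converges in the Schwartz space, then $u_m$ converges in each trivialization and the limit is basic. So $\V$ is closed. Dilations and radial multipliers preserve (a) and (b). The fibrewise Fourier transform preserves (b) because $A_t$ is a linear isometry, and it preserves (a) by Lemma \ref{fourier}. So the unitary Fourier transform maps $\V$ into itself. It is onto because its fourth power is the identity.
\end{proof}

\begin{cor}\label{laplace}
There is a linear basic operator $\Lambda$ of order two with $\sigma(\Lambda)(x,\xi)=-\beta(x,\xi)\,{\rm Id}$, where $\beta$ is real and $\beta(x,df_x)\ge c|df_x|^2$ for some $c>0$ and all basic $f$.
\end{cor}
\begin{proof}
By Proposition \ref{normal}(ii), the Euclidean Laplacian $\Delta_\nu$ along the fibres of $\nu$ preserves $\cS$. So if $\chi\ge0$ is radial and supported in $U$, then $\chi\Delta_\nu$ is a basic operator on $M$. Proposition \ref{normal}, applied to the trivial line bundle, gives charts in which all basic functions are independent of $y$. Hence $|df|\le C\,|df|_{\ker d\pi}|$ on the support of $\chi$, for all basic $f$. Let $\Lambda$ be a finite sum of such operators, for leaf closures chosen so that the sets $\{\chi>0\}$ cover $M$.
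\end{proof}

\section{Proof of Theorem \ref{main}}
We treat linear operators first, through an estimate for the resolvent, and then pass to the nonlinear case by iteration. For an integer $s\ge0$, let $\|\cdot\|_s$ be the $H^s$ norm. Let $V^s$ and $\V^s$ be the closures of $V$ and $\V$ in this norm. Spaces are complexified when necessary.

\subsection{The linear case}

\begin{prop}\label{resolvent}
Let $L$ be a linear basic operator of order $r$ satisfying \eqref{P}. For each $s$ there are $\lambda_s\ge1$ and $C_s$ such that, for $\re\lambda\ge\lambda_s$, the map $\lambda-L\colon V^{s+r}\to V^s$ is an isomorphism and
\begin{equation}\label{res}
\|u\|_{s,\lambda}:=|\lambda|\,\|u\|_s+\|u\|_{s+r}\le C_s\|(\lambda-L)u\|_s .
\end{equation}
\end{prop}
\begin{proof}
We will use the interpolation inequality
\begin{equation}\label{interp}
\|u\|_{s+r-1}\le C|\lambda|^{-1/r}\|u\|_{s,\lambda}.
\end{equation}

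\emph{Step 1: the model operator.} Fix a leaf closure $N$, a chart from Proposition \ref{normal} and a point $y_0$ in it. Write $L$ in this chart, drop all terms containing a $y$-derivative, and set $y=y_0$. This gives an operator $L^\flat=\sum_{|\alpha|\le r}c_\alpha(v)\partial_v^\alpha$ on $\{|v|<\epsilon\}$, with $(Lu)^\flat=L^\flat u^\flat$ for all basic $u$ supported in $U$. Set
$$
L_0=\sum_{|\alpha|=r}c_\alpha(0)\partial_v^\alpha,\qquad a(\xi)=\sum_{|\alpha|=r}c_\alpha(0)(i\xi)^\alpha .
$$
If $w\in\V$ has compact support, then for small $t>0$ the function
$$
t^r\big[L^\flat(w(\cdot/t))\big](tv)=\sum_\alpha t^{r-|\alpha|}c_\alpha(tv)\,\partial^\alpha w(v)
$$
belongs to $\V$. It tends to $L_0w$ in the Schwartz space as $t\to0$. Compactly supported elements are dense in $\V$, so $L_0\V\subseteq\V$.

For $\xi\ne0$ let $Z_\xi=\{w(\xi):w\in\V\}$. By dilation invariance $Z_\xi=Z_{t\xi}$ for $t>0$. For small $t$, radial cut-offs show that this space is $E^B_x\otimes\C$ at the point $x=(y_0,t\xi)$. There is a basic function $f$ equal to $|v|^2/2t$ near $x$. It satisfies $df_x=\xi\cdot dv$, and $|df_x|=|\xi|$ because $|v|$ is a distance function. By \eqref{P}, the matrix $\sum_{|\alpha|=r}c_\alpha(t\xi)(i\xi)^\alpha$ preserves $Z_\xi$, and its eigenvalues there have real part at most $-c|\xi|^r$. Letting $t\to0$, we get the same for $a(\xi)$.

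These eigenvalues $\mu$ also satisfy $|\mu|\le C|\xi|^r$. Hence $|\lambda-\mu|\ge c'(|\lambda|+|\xi|^r)$ whenever $\re\lambda\ge0$. The inequality $\|A^{-1}\|\le\|A\|^{d-1}/|\det A|$ for $d\times d$ matrices now gives
$$
(|\lambda|+|\xi|^r)\,|z|\le C\,|(\lambda-a(\xi))z|,\qquad z\in Z_\xi,
$$
with $C$ independent of $\xi$ and $\lambda$. For $w\in\V$ we have $\hat w\in\V$, so $\hat w(\xi)\in Z_\xi$. Plancherel's theorem yields
\begin{equation}\label{model}
\|w\|_{s,\lambda}\le C\|(\lambda-L_0)w\|_s,\qquad w\in\V^{s+r},\quad\re\lambda\ge1 .
\end{equation}

To prove surjectivity, let $Y_R$ be the $L^2$-closure of the set of $w\in\V$ with $\hat w$ supported in $\{|\xi|\le R\}$. It is contained in every $\V^s$, and $L_0$ is a bounded operator on it. On $Y_R$ the operator $\lambda-L_0$ is invertible for large $|\lambda|$, and it is uniformly bounded below for $\re\lambda\ge1$ by \eqref{model}. By the continuity method it is invertible on this whole half-plane. The union of the $Y_R$ is dense in $\V^s$, since $\hat w$ may be cut off radially. So $\lambda-L_0\colon\V^{s+r}\to\V^s$ has dense range, and by \eqref{model} it is an isomorphism.

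\emph{Step 2: perturbation.} Fix $s$. Let $\chi$ be a radial cut-off equal to $1$ on $\{|v|\le1\}$. For small $\delta>0$ the operator
$$
L_N=L_0+\chi(v/\delta)(L^\flat-L_0)
$$
preserves $\V$ and equals $L^\flat$ on $\{|v|<\delta\}$. It satisfies
$$
\|(L_N-L_0)w\|_s\le C\delta\|w\|_{s+r}+C_\delta\|w\|_{s+r-1},
$$
with $C$ independent of $\delta$. Choose first $\delta=\delta_N$ small and then $\re\lambda$ large. By \eqref{interp}, Step 1 and a Neumann series, $\lambda-L_N\colon\V^{s+r}\to\V^s$ is an isomorphism and satisfies an estimate of the form \eqref{model}.

\emph{Step 3: gluing.} Choose finitely many leaf closures $N_j$ whose tubes of radius $\delta_{N_j}/2$ cover $M$. Normalizing radial cut-offs, we get a partition of unity by basic functions $\varphi_j$ supported in the tubes of radius $\delta_{N_j}$. Let $\psi_j$ be radial, supported in the same tube, and equal to $1$ on the support of $\varphi_j$. For $u\in V$, Step 2 and Proposition \ref{normal}(i) give
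$$
\|u\|_{s,\lambda}\le C\sum_j\|(\lambda-L)(\varphi_ju)\|_s\le C\|(\lambda-L)u\|_s+C\|u\|_{s+r-1}.
$$
By \eqref{interp} this proves \eqref{res} for large $\re\lambda$.

Identify basic sections supported in the $j$-th tube with their images under $\flat$. Then $\Pi h=\sum_j\psi_j(\lambda-L_{N_j})^{-1}(\varphi_jh)$ defines a bounded map $V^s\to V^{s+r}$, and
$$
(\lambda-L)\Pi h=h-\sum_j[L_{N_j},\psi_j](\lambda-L_{N_j})^{-1}(\varphi_jh).
$$
The commutators have order at most $r-1$, so by \eqref{interp} the sum has norm at most $C|\lambda|^{-1/r}\|h\|_s$. For large $\re\lambda$ the operator $(\lambda-L)\Pi$ is therefore invertible on $V^s$, and $\lambda-L$ is onto.
\end{proof}

For $0<T<\infty$ set
$$
X_T^s=\{w\in L^2(0,T;V^{s+r})\cap H^1(0,T;V^s):w(0)=0\},
$$
with its natural norm. Given $\gamma>0$, write $[w]_s=\|e^{-\gamma t}w\|_{L^2(0,T;H^s)}$.

\begin{cor}\label{maxreg}
Let $L$ be as in Proposition \ref{resolvent}. For each $h\in L^2(0,T;V^s)$ there is a unique $w=Sh\in X_T^s$ with $\partial_tw-Lw=h$. For $\gamma\ge\lambda_s$ it satisfies
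\begin{equation}\label{weighted}
\gamma[w]_s+[\partial_tw]_s+[w]_{s+r}\le C_s'\,[h]_s,
\end{equation}
with $C_s'$ independent of $\gamma$ and $T$. In particular the norm of $S$ is bounded uniformly for $T\le1$.
\end{cor}
\begin{proof}
Extend $h$ by zero and let $\tilde h$ be its Laplace transform. Define $w$ by $\tilde w(\lambda)=(\lambda-L)^{-1}\tilde h(\lambda)$. By \eqref{res} and the Plancherel and Paley--Wiener theorems in Hilbert space, $w$ solves the equation, satisfies \eqref{weighted}, and vanishes on every half-line $(-\infty,t_0]$ on which $h$ vanishes. For uniqueness, extend a solution of the homogeneous problem to a compactly supported function of the same class on $[0,\infty)$. The extension is given by the same formula, with a right-hand side vanishing for $t\le T$. So it vanishes for $t\le T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in the linear case]
Here $D=L$, and a solution of \eqref{flow} must equal $u_0+S(Lu_0)$. By uniqueness, $S(Lu_0)$ is real, does not depend on $s$, and is compatible for different $T$. So $u_0+S(Lu_0)$ is a continuous curve $[0,\infty)\to V$. The equation shows that it is smooth in $t$.
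\end{proof}

\subsection{The nonlinear case}
We use the Moser inequalities \cite[Chapter 13, \S3]{Ta}:
\begin{gather*}
\|\phi\psi\|_l\le C(\|\phi\|_{C^0}\|\psi\|_l+\|\phi\|_l\|\psi\|_{C^0}),\qquad\|\Theta(x,\phi)\|_l\le C\|\phi\|_l,\\
\|\partial^\alpha(\phi\psi)-\phi\,\partial^\alpha\psi\|_0\le C(\|\phi\|_{C^1}\|\psi\|_{l-1}+\|\phi\|_l\|\psi\|_{C^0}),\qquad|\alpha|=l\geq 1 .
\end{gather*}
In the second one, $\Theta$ is smooth with $\Theta(x,0)=0$, and $C$ depends on a bound for $\|\phi\|_{C^0}$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $L=D_{*|u_0}$ and $u=u_0+w$. The equation becomes
$$
\partial_tw-Lw=D(u_0)+\mathcal N(w),\qquad\mathcal N(w)=D(u_0+w)-D(u_0)-Lw .
$$
We have $\mathcal N(w)=H(x,j^rw)$, where $H(x,\zeta)$ is smooth for small $\zeta$ and $H(x,0)=0$, $H_\zeta(x,0)=0$. Fix $\eta>0$ so small that $\mathcal N$ is defined for $\|w\|_{C^r}\le2\eta$. If $w$ and $w'$ have $C^r$ norm at most $\eta$, the first two Moser inequalities give, for every $l$,
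\begin{equation}\label{tame}
\begin{aligned}
\|\mathcal N(w)-\mathcal N(w')\|_l\le{}&C_l(\|w\|_{C^r}+\|w'\|_{C^r})\|w-w'\|_{l+r}\\
&+C_l(\|w\|_{l+r}+\|w'\|_{l+r})\|w-w'\|_{C^r}.
\end{aligned}
\end{equation}
Fix an integer $s>1+(r+\dim M)/2$. By density, for $l\ge s$ the map $\mathcal N$ sends elements of $V^{l+r}$ with $\|w\|_{C^r}<\eta$ into $V^l$.

\emph{Existence.} For $w\in X_T^s$ we have $w(0)=0$, so
$$
\|w(t)\|_{s+r/2}^2\le C\int_0^t\|\partial_tw\|_s\|w\|_{s+r}.
$$
By the Sobolev embedding,
\begin{equation}\label{trace}
\sup_{t\le T}\|w(t)\|_{C^{r+1}}\le C\|w\|_{X_T^s},
\end{equation}
with $C$ independent of $T$. Let $T\le1$, and consider
$$
\Psi(w)=S\big(D(u_0)+\mathcal N(w)\big)
$$
on the closed ball of radius $\rho$ in $X_T^s$. We take $\rho\le 1$ so small that the left side of \eqref{trace} is less than $\eta$ on this ball. By Corollary \ref{maxreg}, \eqref{tame} and \eqref{trace}, the Lipschitz constant of $\Psi$ is at most $C\rho$, and $\|\Psi(0)\|_{X^s_T}\le CT^{1/2}$. So for each small $\rho$ and all sufficiently small $T$, the map $\Psi$ is a contraction of the ball. The iterates $w_0=0$, $w_{m+1}=\Psi(w_m)$ converge to its fixed point $w$.

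\emph{Smoothness.} We show that $w$ is smooth on the same interval $[0,T]$, provided $\rho$ is small. By induction and \eqref{tame}, each $w_m$ lies in $X_T^l$ for all $l$. Fix $j\ge1$ and put $z_m=\Lambda^jw_m$, with $\Lambda$ from Corollary \ref{laplace}. Then $z_m\in X_T^0$ and
\begin{equation}\label{zeq}
(\partial_t-L)z_{m+1}=\Lambda^jD(u_0)+[\Lambda^j,L]w_{m+1}+\Lambda^j\mathcal N(w_m).
\end{equation}
The principal symbol of $\Lambda^j$ is scalar, so $[\Lambda^j,L]$ has order at most $2j+r-1$. For the same reason,
\begin{equation}\label{top}
\big\|\Lambda^j\mathcal N(w_m)-H_\zeta(x,j^rw_m)\,j^rz_m\big\|_0\le C_j\big(1+\|w_m\|_{2j+r-1}\big).
\end{equation}
Indeed, in local coordinates, with $\zeta=j^rw_m$ and $|\alpha|=2j-1$, we have
$$
\partial^\alpha\partial_i\big(H(x,\zeta)\big)-H_\zeta\,\partial^\alpha\partial_i\zeta=\partial^\alpha\big(H_{x^i}(x,\zeta)\big)+[\partial^\alpha,H_\zeta]\,\partial_i\zeta .
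$$
Since $\zeta$ is bounded in $C^1$ by \eqref{trace}, the Moser inequalities bound the $L^2$ norm of this expression by $C_j(1+\|\zeta\|_{2j-1})$. The remaining terms in \eqref{top} come from the lower order part of $\Lambda^j$ and from commuting its scalar leading part with the jet operator. They obey the same bound.

Also by \eqref{trace},
\begin{equation}\label{small}
\|H_\zeta(x,j^rw_m)\,j^rz_m\|_0\le C\rho\,\|z_m\|_r,
\end{equation}
and here $C$ does not depend on $j$.

Let $\gamma\ge\lambda_0$ and $a_m=\gamma[z_m]_0+[z_m]_r$. The operator $(-1)^{j+1}\Lambda^j$ is $B$-parabolic of order $2j$. Proposition \ref{resolvent} for this operator, together with interpolation, gives
$$
[w_m]_{2j+r-1}\le C_j\big([z_m]_{r-1}+[w_m]_0\big)\le C_j\big(\gamma^{-1/r}a_m+1\big).
$$
Now apply \eqref{weighted} with $s=0$ to \eqref{zeq}, and use \eqref{top} and \eqref{small}. We obtain
$$
a_{m+1}\le C_*\rho\,a_m+C_j\gamma^{-1/r}(a_m+a_{m+1})+C_j .
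$$
The constants do not depend on $m$, $\gamma$, $T$ or $\rho$, and $C_*$ does not depend on $j$. So we may assume from the start that $C_*\rho\le1/4$. For each $j$ choose $\gamma$ with $C_j\gamma^{-1/r}\le1/8$. Then $a_{m+1}\le\frac37a_m+\frac87C_j$, and $(a_m)$ is bounded.

It follows that $w\in L^2(0,T;V^l)$ for every $l$. By \eqref{tame} and Corollary \ref{maxreg}, $w\in X_T^l$ for every $l$. So $w$ is a continuous curve in $V$, and the equation makes it smooth in $t$. By Lemma \ref{open}, $D$ is $B$-parabolic at $u_0+w(t)$ for small $t$.

\emph{Uniqueness.} Let $u'$ be any solution of \eqref{flow}. The $X_T^s$ norm of $u'-u_0$ tends to $0$ with $T$. So for small $T$ this difference is a fixed point of $\Psi$ in the ball, and it equals $w$. The same argument applies from any time at which the two solutions agree and $D$ is $B$-parabolic. Since the set of times of agreement is closed, a solution along which $D$ is $B$-parabolic agrees with every other solution on their common interval. The union of all such solutions is the maximal one.
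\end{proof}

\section{Sharpness of the hypotheses}\label{secsharp}
The last assertion of Theorem \ref{sharp} is a basic version of the classical necessary condition of Petrovskii and Mizohata \cite{Mi}. We prove it by testing against wave packets.

\begin{proof}[Proof of Theorem \ref{sharp}]
We begin with the last assertion. Suppose that $f$ is basic, that $w\in V\otimes\C$, and that $w(x_0)$ is an eigenvector of $\sigma_0=\sigma(L)(x_0,df_{x_0})$ with eigenvalue $\mu$, where $\re\mu>0$. Write the characteristic polynomial of $\sigma_0$ as $p(z)=(z-\mu)^dp_1(z)$ with $p_1(\mu)\ne0$.

Take coordinates centred at $x_0$ and a local frame of $E$. Choose a linear form $\theta$ on $\C^k$ with $\theta(w(x_0))=1$, and a test function $\phi$ of small support with $\int\phi=1$. For $\tau\ge1$ put $L_\tau=\tau^{-r}L$ and
$$
\ell_\tau(u)=\int\phi(y)\,\theta\big((e^{-i\tau f}u)(\tau^{-1/2}y)\big)\,dy .
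$$
Conjugation by $e^{i\tau f}$ and the substitution $x=\tau^{-1/2}y$ turn $\tau^{-1}\partial_x$ into $i(\partial f)(\tau^{-1/2}y)+\tau^{-1/2}\partial_y$. So they turn $L_\tau$ into $\sigma_0+\tau^{-1/2}R_\tau$, where $R_\tau$ is a differential operator of order $r$ whose coefficients are bounded in $C^\infty$, uniformly in $\tau$. Since $p(\sigma_0)=0$, integration by parts gives
\begin{equation}\label{packet}
|\ell_\tau(b(L_\tau)u)|\le C_b\|u\|_{C^0},\qquad|\ell_\tau(p(L_\tau)^ju)|\le C_j\tau^{-j/2}\|u\|_{C^0}
\end{equation}
for every polynomial $b$ and every $j\ge1$.

Let $\Omega_m\subset V$ be the set of initial data having a solution on $[0,1/m]$ with $C^0$ norm at most $m$. We show that $\Omega_m$ is nowhere dense. For such a solution $u$ set
$$
g(s)=e^{-\mu s}\,\ell_\tau\big(p_1(L_\tau)^j\,u_{s/\tau^r}\big),\qquad0\le s\le\tau^r/m .
$$
Each differentiation in $s$ inserts a factor $L_\tau-\mu$. By \eqref{packet},
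$$
|g^{(l)}(s)|\le Ce^{-s\re\mu}\quad(l<dj),\qquad|g^{(dj)}(s)|\le C\tau^{-j/2}e^{-s\re\mu}.
$$
Taylor's formula about $s=\tau^r/m$, with integral remainder, now gives
$$
|\ell_\tau(p_1(L_\tau)^ju_0)|=|g(0)|\le C_{j,m}\,\tau^{-j/2}.
$$
This bound extends to all $u_0$ in the closure of $\Omega_m$, which is convex and symmetric. If the closure had an interior point, it would contain $\{u_0\in V:\|u_0\|_{C^a}<\eta\}$ for some integer $a$ and some $\eta>0$. We would then have
$$
|\ell_\tau(p_1(L_\tau)^ju_0)|\le C_j\tau^{-j/2}\|u_0\|_{C^a}\qquad\text{for all $j$ and all }u_0\in V\otimes\C .
$$
Take $u_0=e^{i\tau f}w$ and $j>2a$, and let $\tau\to\infty$. The left side tends to $|p_1(\mu)|^j\ne0$, while the right side is $O(\tau^{a-j/2})$. This contradiction shows that $\bigcup_m\Omega_m$ is meagre.

The implication (i)$\Rightarrow$(ii) follows from Lemma \ref{open} and Theorem \ref{main}. Conversely, assume (ii), and take $K=(-\Lambda)^{r/2}$ and a small $\varepsilon>0$. The symbol of $K$ is $\beta^{r/2}\,{\rm Id}$. Since $V$ is a Fr\'echet space, Baire's theorem and the assertion just proved, applied to $L+\varepsilon K$, give
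$$
\re\mu+\varepsilon\,\beta(x,df_x)^{r/2}\le0
$$
for every eigenvalue $\mu$ in \eqref{P}. By Corollary \ref{laplace} this implies (i).
\end{proof}

Neither geometric hypothesis of Theorem \ref{main} can be dropped, even for regular foliations of the $2$-torus. We use coordinates $(y,\theta)\in(\R/\pi\Z)\times(\R/2\pi\Z)$ and the trivial real line bundle.

\begin{ex}[The curvature condition]
Let $\F$ be the Riemannian foliation by the circles $y={\rm const}$. Let $\nabla=d+b(y)\,d\theta$, where $b$ vanishes exactly on a proper closed arc $I$. The basic sections are the functions of $y$ supported in $I$. The operator $\partial_y^2$ is basic and satisfies \eqref{P}. A solution of the heat equation on the circle is analytic for $t>0$, so \eqref{flow} has no solution unless $u_0=0$.
\end{ex}

\begin{ex}[The Riemannian condition]
Let $\F$ be the Reeb foliation tangent to $\ker(\sin^3y\,d\theta+2\cos y\,dy)$, and put $h=1/\sin^2y$. The leaves are the circle $y=0$ and the curves $\theta-h(y)={\rm const}$, which all accumulate on that circle. So basic functions are constant, and \eqref{P} holds for every basic operator.

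Take the flat connection $\nabla=d+d\theta$. The basic sections are the functions $e^{-h(y)}\phi(\theta-h(y))$ with $\phi\in C^\infty(\R/2\pi\Z)$, extended by zero to $y=0$. Translations in $\theta$ preserve $\F$ and $\nabla$, so $-\partial_\theta^2$ preserves basic sections, even local ones. For this operator, \eqref{flow} is the backward heat equation for $\phi$. It has no solution unless the initial $\phi$ is analytic.
\end{ex}

\section{Flows on arbitrary foliated bundles}\label{secreg}
For operators which act on local basic sections, as in \cite{EK}, and are parabolic on the whole conormal bundle, no geometric hypothesis is needed. Let $\F$ be any regular foliation of $M$. Let $E$ be a \emph{foliated} vector bundle, that is, a bundle with a flat connection $\nabla_\F$ along the leaves only. Locally there are foliated coordinates $(x,y)$ and a frame in which basic sections are functions of the transverse variable $y$.

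\begin{theorem}\label{regular}
Let $D$ act on local basic sections of $E$, compatibly with restrictions, by smooth local expressions $F(y,(\partial_y^\alpha u)_{|\alpha|\le r})$, with $r$ even. Suppose that all eigenvalues of $\sigma(D_{*|u_0})(\xi)$ have negative real part, for every nonzero conormal covector $\xi$. Then \eqref{flow} has a unique short-time solution. If $D$ is linear, the solution exists for all time.
\end{theorem}

The main gain here concerns the bundle, since ellipticity on the whole conormal bundle can be used to construct a transverse metric; see \cite{Li}. The proof adds a leafwise term to the equation, an idea used for the Sasaki--Ricci flow in \cite{SWZ}.

\begin{proof}
Let $F_i$ be the local expressions of $D$ in finitely many charts, and let $\varphi_i$ be a subordinate partition of unity. Using arbitrary metrics, define on all sections near $u_0$
$$
\tilde D(u)=\sum_i\varphi_iF_i(y,\partial_y^\alpha u)-A\,(\nabla_\F^*\nabla_\F)^{r/2}u,\qquad A>0 .
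$$
This operator agrees with $D$ on local basic sections. At $u_0$, the symbol of the first term has spectrum in $\{\re\mu<0\}$ on the unit conormal bundle, hence on a neighbourhood of it. The symbol of the second term is $-A\,|\xi|_{T\F}|^r\,{\rm Id}$. So for large $A$, the operator $\tilde D$ is $B$-parabolic at $u_0$ for the foliation of $M$ by points. Theorem \ref{main} gives a unique short-time solution of $\partial_tu=\tilde D(u)$, which is global in the linear case. Every solution of \eqref{flow} solves this equation, so it remains to show that $w=\nabla_\F u$ vanishes.

In a chart write $\tilde D(u)=\tilde F(x,y,j^ru)$ and $w_a=\partial_{x^a}u$. Then
$$
\partial_tw_a=\tilde D_{*|u_t}w_a+\tilde F_{x^a}(x,y,j^ru).
$$
On jets whose components involving an $x$-derivative all vanish, we have $\tilde F=F$, so $\tilde F_{x^a}=0$. By Hadamard's lemma, for small $t$ the last term is a linear combination, with smooth coefficients, of derivatives of $w$ of order less than $r$. Patching these equations gives $\partial_tw=P_tw$. Here $P_t$ is a smooth family of linear operators on $T^*\F\otimes E$ with symbol ${\rm Id}\otimes\sigma(\tilde D_{*|u_t})$. Since $w(0)=0$, Corollary \ref{maxreg} for $P_0$ and the foliation by points gives
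$$
\|w\|_{X_T^0}\le C\|(P_t-P_0)w\|_{L^2(0,T;L^2)}\le CT\|w\|_{X_T^0}.
$$
So $w=0$ for small $t$. In the linear case the argument applies from any time at which $w$ vanishes, so $w=0$ for all $t$.
\end{proof}

\section{The transverse Ricci flow in arbitrary signature}\label{secricci}
We end with a geometric equation which satisfies \eqref{P} but need not be transversally elliptic. Let $\F$ be a regular Riemannian foliation of $M$, with normal bundle $Q$.

\begin{cor}
Let $\tilde g_Q$ be a holonomy invariant nondegenerate symmetric form on $Q$, of any signature. Suppose that $\tilde g_Q^{-1}(df,df)\ge c|df|^2$ for some $c>0$ and all basic functions $f$. Then the transverse Ricci flow
$$
\partial_tg_Q=-2\,{\rm Rc}_Q,\qquad g_Q(0)=\tilde g_Q,
$$
has a short-time solution.
\end{cor}
\begin{proof}
We use DeTurck's trick \cite{De} as in \cite[Section 5]{BHV}. Fix a transverse Riemannian metric, with Christoffel symbols $\hat\Gamma$. Its Levi-Civita connection makes $S^2Q^*$ an $\F$-bundle, whose basic sections are the holonomy invariant forms. For a nondegenerate such form $g_Q$, the formula $X^k=g^{ij}(\hat\Gamma^k_{ij}-\Gamma^k_{ij})$ defines a basic section of $Q$. In any signature, the operator $D(g_Q)=-2{\rm Rc}_Q-\mathcal L_Xg_Q$ has the local expression $g^{kl}\partial_{y^k}\partial_{y^l}g_{ij}$ plus terms of lower order. Its symbol at $\tilde g_Q$ on conormal covectors is $-\tilde g_Q^{-1}(\xi,\xi)\,{\rm Id}$. So \eqref{P} holds, and Theorem \ref{main} gives a solution $g_Q(t)$ of $\partial_tg_Q=D(g_Q)$.

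Lift $X_t$ to a vector field on $M$ by means of a complement of $T\F$. The lift is foliated, so its flow $\phi_t$ preserves $\F$. Then $\phi_t^*g_Q(t)$ solves the transverse Ricci flow.
\end{proof}

For example, let $(B,g_B)$ be a compact Riemannian manifold. Foliate $B\times T^2$ by the lines tangent to $T^2$ and to the kernel of a constant $1$-form $\vartheta$ of irrational slope. The basic functions are the functions on $B$. So the corollary applies to every transverse Lorentzian metric $g_B-e^{2\psi}(\vartheta+\alpha)^2$, where $\psi$ is a function and $\alpha$ is a $1$-form on $B$.

\end{document}
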